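\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}{\par\medskip\noindent\textsc{Remark.}}{\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\renewcommand{\phi}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\can}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\Un}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\Fu}{\mathsf{F}}
\newcommand{\Gl}{\mathsf{G}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\Nx}{\mathsf{X}}
\newcommand{\Pv}{\mathsf{Y}}
\newcommand{\real}{\mathit{real}}
\newcommand{\fin}{\mathit{end}}
\newcommand{\go}{\mathit{go}}
\newcommand{\st}{\mathit{start}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\keep}{\mathit{keep}}
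\newcommand{\val}{\mathit{val}}
\newcommand{\Choice}{\mathit{Choice}}
\newcommand{\AGT}{\mathit{AGT}}
\newcommand{\Ag}{\mathit{Ag}}
\newcommand{\Md}{\mathit{Mod}}
\newcommand{\Coal}{\mathit{Coal}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\STIT}{\textsf{STIT}}

\title{Decidability and complexity of strategic \STIT\\
over arbitrary branching time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the logic of Horty's strategic ability operator is decidable over
the class of all branching-time models of \STIT\ theory. In these models time may
be dense or transfinite, and the games that agents play need not be determined.
The language has strategic ability for every coalition, the Chellas and the
deliberative \STIT\ for individual agents, historic necessity, until and since,
all freely nested. Its satisfiability problem is 2EXPTIME-complete, whatever the
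number of agents. The same holds over well-founded time. Moreover, every
satisfiable formula has a model whose histories are all countable.
\end{abstract}

\tableofcontents

\section{Introduction}

In \STIT\ theory an agent acts by narrowing down the histories that pass through
a moment of a tree \cite{BPX}. The theory leaves the order of time open: a
history may be discrete, dense or transfinite. It is also meant to cover conduct
that extends over time, and for this purpose Belnap \cite[Chap.~13]{BPX} and
Horty \cite[Chap.~7]{Horty} equipped it with strategies. Horty's operator of
strategic ability says that there is a strategy whose execution guarantees
$\phi$.

The known decision procedures give up the strategies, or the freedom in the order
of time, or both. The closest results we are aware of are these.

\begin{itemize}
\item Without tense and strategies, Xu proves decidability
\cite[Chap.~17]{BPX}. Balbiani, Herzig and Troquard show that satisfiability is
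NEXPTIME-complete from two agents on \cite{BHT}. With the Chellas \STIT\ for
groups it is undecidable from three agents on \cite{HS}. Khaitovich axiomatizes
ability at a single moment \cite{Kha}.

\item With tense but without agents, Gurevich and Shelah prove decidability over
arbitrary trees. Their theorem concerns quantification over moments and
histories \cite{GS85}.

\item With tense and agents but without strategies, Lorini axiomatizes a Kripke
semantics \cite{Lor}. Boudou and Lorini study the complexity of CTL$^*$ with
individual \STIT\ operators, over discrete time \cite{BL}.

\item With strategies, Broersen, Herzig and Troquard embed the logic ATL of
\cite{AHK} into a discrete-time version of Horty's logic \cite{BrHT}. Schewe
shows that ATL$^*$, whose plays have length $\omega$, is 2EXPTIME-complete
\cite{Schewe}.
\end{itemize}

In this paper we keep tense, agents and strategies, and assume nothing about time.
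We prove that satisfiability is decidable, and in fact 2EXPTIME-complete
(Theorem~\ref{thm:main}).

There were reasons to expect the opposite. A strategy selects a subtree, so the
strategic operator quantifies over more than moments and histories, and monadic
quantification is undecidable already over linear orders \cite{Shelah,GS82}.
Furthermore, the discrete theory rests on two facts that fail here. One is
determinacy: a coalition may lack a strategy although its opponents have no
counterstrategy. The other is that play proceeds step by step: in dense time
there is no next choice.

We first fix the logic (Section~\ref{sec:logic}). The main step is a game of
transfinite length that characterizes satisfiability, in which a single move is a
whole linear piece of a tree (Section~\ref{sec:game}). We then reduce the game to
finite data (Section~\ref{sec:finite}) and obtain the complexity results
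(Section~\ref{sec:complexity}).

Several ideas are borrowed. Analysing an arbitrary tree along its branches goes
back to \cite{GS85}. Letting agents announce in their choices which strategy they
follow is the idea of Schewe's explicit models \cite{Schewe}. The profiles of
Section~\ref{sec:finite} are close to Reynolds' mosaics \cite{Rey} and to the
automata of \cite{DR,Rab}. Lemma~\ref{lem:det} is a form of B\"uchi's
determinization on countable ordinals \cite{Buchi}, proved in the manner of Safra
and of Muller and Schupp \cite{Safra,MS}. Lemma~\ref{lem:solve} is a form of a
theorem of Cristau and Horn \cite{CH}, proved by a recursion in the style of
\cite{Zie}. We include proofs of these two tools because we need particular
bounds.

\section{Strategic \STIT}\label{sec:logic}

\subsection{Language}

We are given countably many atoms $p$ and a finite or countable set $\AGT$ of
agents $i$. A \emph{coalition} $A$ is a finite set of agents. Formulas are
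generated by
\[
\phi ::= p \mid \lnot\phi \mid \phi\land\phi \mid \phi\Un\phi \mid \phi\Si\phi
 \mid [i]\phi \mid \can{A}\phi .
\]
Here $[i]$ is the Chellas \STIT, and $\can{A}\phi$ is our notation for Horty's
$\Diamond_s[A\ \mathit{scstit}\!:\phi]$. Historic necessity is
$\Box\phi=\can{\emptyset}\phi$, with dual $\Diamond$, and the deliberative \STIT\
is $[i]\phi\land\lnot\Box\phi$. We put $\Fu\phi=\top\Un\phi$,
$\Gl\phi=\lnot\Fu\lnot\phi$, $\Pa\phi=\top\Si\phi$, $\Nx\phi=\bot\Un\phi$ and
$\Pv\phi=\bot\Si\phi$.

The \emph{size} of a formula is the number of its distinct subformulas plus the
number of agents it mentions. Thus the abbreviations cause only linear growth.

\subsection{Semantics}

A \emph{tree} is a nonempty strict partial order $(W,<)$ of \emph{moments} in
which the predecessors of each moment form a chain. A \emph{history} is a maximal
chain, $H_w$ is the set of histories containing $w$, and an \emph{index} is a pair
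$w/h$ with $h\in H_w$.

A \emph{BT+AC model} consists of a tree, a valuation assigning a set of indices to
each atom, and for each $i$ and $w$ a partition $\Choice_i^w$ of $H_w$ into
\emph{cells}. The two usual conditions are imposed \cite{BPX}.
\begin{itemize}
\item \emph{Independence of agents}: if a cell at $w$ is selected for each agent,
the selected cells have a common history.
\item \emph{No choice between undivided histories}: histories that share a moment
later than $w$ belong to the same cell of $\Choice_i^w$.
\end{itemize}
The cells of a coalition $A$ at $w$ are the intersections of one cell for each of
its members. The only cell of $\emptyset$ is $H_w$.

Let $\up w=\{v:v\geq w\}$. We use Horty's complete and irredundant strategies,
with the whole future as their field \cite{Horty,BrHT}.

\begin{definition}
Let $\sigma$ be a partial function that is defined at $w$ and maps moments
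$v\in\up w$ to cells of $A$ at $v$. It \emph{admits} $h\in H_w$ if
$h\in\sigma(v)$ for every $v\in h$ in its domain. It is a \emph{strategy for $A$
at $w$} if its domain is exactly the set of moments of $\up w$ that lie on
admitted histories.
\end{definition}

Atoms and Boolean connectives are interpreted as usual, and:
\begin{center}
\begin{tabular}{lcp{8cm}}
$w/h\models\alpha\Un\beta$ & iff & $v/h\models\beta$ for some $v\in h$ with
$v>w$, and $u/h\models\alpha$ whenever $w<u<v$;\\
$w/h\models\alpha\Si\beta$ & iff & $v/h\models\beta$ for some $v<w$, and
$u/h\models\alpha$ whenever $v<u<w$;\\
$w/h\models[i]\phi$ & iff & $w/h'\models\phi$ for all $h'$ in the cell of
$\Choice_i^w$ containing $h$;\\
$w/h\models\can{A}\phi$ & iff & for some strategy for $A$ at $w$, every admitted
$h'$ has $w/h'\models\phi$.
\end{tabular}
\end{center}
A formula is \emph{satisfiable} if it holds at an index of some BT+AC model. Truth
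at an index depends only on its connected component, so it does not matter whether
trees are required to be connected.

\begin{remark}
Let two agents choose bits in turn for $\omega$ steps, and put a last moment on top
of each resulting sequence. If $p$ marks the last moments of an undetermined set of
sequences, then $\can{\{1\}}\Fu p$ and $\can{\{2\}}\lnot\Fu p$ both fail at the
root. So determinacy fails even in turn-based models of height $\omega+1$.
\end{remark}

\subsection{Cones and plans}

A \emph{stem} is a downward closed chain, possibly empty. Consider the moments
above all elements of a stem $s$. Having a common lower bound among these moments
is an equivalence relation on them. Its classes are the \emph{cones above $s$}. If
$s$ has a last moment $v$, we call them the cones \emph{at} $v$. Each $\up w$ is a
cone, above $\{v:v<w\}$.

The following facts are immediate. A cone $C$ is upward closed, and its stem is the
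set of moments below all of $C$. A moment below some element of $C$ belongs to $C$
or to its stem. A history that properly includes $s$ passes through exactly one cone
above $s$. Two histories through $C$ share a moment of $C$. So if $v$ is in the stem
of $C$, all histories through $C$ belong to one cell of $A$ at $v$. We say that $C$
\emph{lies in} that cell.

\begin{definition}
A \emph{plan} for $A$ on a cone $C$ maps every $v\in C$ to a cell $\sigma(v)$ of $A$
at $v$. It \emph{admits} a history $h$ through $C$ if $h\in\sigma(v)$ for all
$v\in h\cap C$. It \emph{reaches} a cone $D\subseteq C$ if $D$ lies in $\sigma(v)$
for all $v\in C$ in the stem of $D$, and it reaches a moment $w$ if it reaches
$\up w$. It is \emph{executable} if every cone that it reaches contains a moment
that it reaches.
\end{definition}

The reached moments are downward closed in $C$. Hence finitely many executable plans
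that reach a cone $D$ reach a common moment of $D$.

\begin{lemma}\label{lem:plan}
$w/h\models\can{A}\phi$ iff there is an executable plan for $A$ on $\up w$ such that
$w/h'\models\phi$ for all histories $h'$ that it admits.
\end{lemma}
\begin{proof}See Annex A.1.\end{proof}

\section{A game for satisfiability}\label{sec:game}

Fix a formula $\phi_0$ of size $n$, and let
$\theta_0=\Box\lnot(\phi_0\lor\Fu\phi_0)$. Let $\Ag$ be the set of agents in
$\phi_0$. Let $\Md$ be the set of subformulas of $\theta_0$ of the form $[i]\psi$ or
$\can{A}\psi$. For $\theta\in\Md$ we write $\psi_\theta$ for its argument $\psi$. We
put $A_\theta=\emptyset$ in the first case and $A_\theta=A$ in the second, and
$\Coal=\{A_\theta:\theta\in\Md\}$.

\subsection{Good words}

A \emph{label} is a set of the following new atoms, where $i\in\Ag$,
$\theta\in\Md$ and $A\in\Coal$.
\begin{center}
\begin{tabular}{ll}
$\real$, $\fin$ & this point is a moment; it is a last moment\\
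$\hat\theta$ & $\theta$ is claimed to hold\\
$\st_{i,\theta}$, $\go_i$ & $i$ starts a strategy for $\theta$; $i$ carries on\\
$\ch_\theta$, $\keep_A$ & $\theta$ is challenged; a challenge to $A$ is kept up
\end{tabular}
\end{center}
Points without $\real$ are \emph{virtual}. They serve to record that histories may
split without having a last common moment. For a label $a$, let $a|_i$ be the set of
its atoms of the form $\go_i$, $\st_{i,\theta}$, or $\hat\theta$ with
$\theta=[i]\psi$. This will be the choice of $i$. Let $a|_A=(a|_i)_{i\in A}$.

We translate subformulas of $\theta_0$ into linear temporal logic. The map $^*$
fixes atoms, commutes with Boolean connectives, sends $\theta\in\Md$ to
$\hat\theta$, and satisfies
$(\alpha\Un\beta)^*=(\real\imp\alpha^*)\Un(\real\land\beta^*)$, and likewise for
$\Si$. Let $\gamma$ be the conjunction of:
\begin{center}
\begin{tabular}{lll}
(G1) & $(\fin\eqv\lnot\Fu\top)\land(\real\lor\Fu\,\real)$ &\\
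(G2) & $\hat\theta\imp\psi^*$ & for $\theta=[i]\psi$\\
(G3) & $\hat\theta\land\bigwedge_{i\in A}(\st_{i,\theta}\land\Gl\,\go_i)\imp\psi^*$
     & for $\theta=\can{A}\psi$\\
(G4) & $\ch_\theta\land\Gl\,\keep_{A_\theta}\imp\lnot\psi_\theta^*$
     & for all $\theta$\\
(G5) & $\fin\imp(\hat\theta\eqv\psi_\theta^*)$ & for all $\theta$
\end{tabular}
\end{center}
where $\theta$ ranges over $\Md$. Let $\gamma_0=\real\land\lnot\hat\theta_0$.

\begin{definition}
A \emph{word} is a linear order with a label at each point. It is \emph{good} if the
original atoms can be interpreted on it so that $\gamma$ holds at all points and
$\gamma_0$ at some point.
\end{definition}

\subsection{Pieces}

A fan describes the branching at one point.

\begin{definition}
A \emph{fan} is a nonempty set $F$ of labels of one of three kinds. In a
\emph{virtual} fan every label consists of all the $\go_i$ and some of the
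$\keep_A$. A \emph{terminal} fan has a single label, which contains $\real$, $\fin$
and all the $\go_i$. In a \emph{branching} fan every label contains $\real$ but not
$\fin$, and the following hold, where $F|_i=\{a|_i:a\in F\}$.
\begin{itemize}
\item[(F1)] The labels agree on $\hat\theta$ for each $\theta=\can{A}\psi$. Every
element of $\prod_{i\in\Ag}F|_i$ is $a|_{\Ag}$ for some $a\in F$.
\item[(F2)] Each $F|_i$ has a member containing $\go_i$. If $\theta=\can{A}\psi$, the
labels contain $\hat\theta$, and $i\in A$, then $F|_i$ has a member containing
$\st_{i,\theta}$.
\item[(F3)] If $a\in F$ and $\hat\theta\notin a$, then some $b\in F$ contains
$\ch_\theta$ and satisfies $b|_A=a|_A$ if $\theta=\can{A}\psi$, and $b|_i=a|_i$ if
$\theta=[i]\psi$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{piece} is a linear order $L$ with a last point, together with a set $E_x$ of
labels for each $x\in L$ and a \emph{spine label} $s_x$ for each $x$ other than the
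last. Its \emph{exits} are the pairs $(x,b)$ with $b\in E_x$. Put
$F_x=E_x\cup\{s_x\}$, or $F_x=E_x$ if $x$ is last. We require:
\begin{itemize}
\item[(P1)] Each $F_x$ is a fan, not virtual if $x$ is last and not terminal
otherwise. Each $s_x$ contains all the $\go_i$, all the $\keep_A$, and no
$\ch_\theta$.
\item[(P2)] Let $A\in\Coal$, let $x$ be real, and let $a\in F_x$. If $x$ is last or
$a|_A\neq s_x|_A$, there is an exit $(y,b)$ with $\keep_A\in b$ such that
\[
y=x\text{ and }b|_A=a|_A,\qquad\text{or}\qquad y<x\text{ and }b|_A=s_y|_A .
\]
\end{itemize}
The \emph{word of the exit} $(x,b)$ is $(s_y)_{y<x}$ followed by $b$.
\end{definition}

Condition (P2) says that wherever $A$ intends to leave the spine, some exit compatible
with that intention keeps up the challenge. The case $y<x$ is needed because of
non-well-founded time. Suppose that $A$ and its opponents have alternating chances to
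leave the spine and win, with no first chance. Then $A$ cannot guarantee a win, but
the place where it is defeated depends on where it means to leave.

\begin{definition}
Let $\kappa$ be an uncountable cardinal. The game $\mathcal G_\kappa$ is played by
Builder and Pathfinder in rounds $\xi<\kappa$. In each round Builder either stops, or
offers a piece of size less than $\kappa$, of which Pathfinder then picks an exit. The
word of a partial play is the concatenation of the words of the exits picked so far.
Builder wins iff she stops, and does so at a good word.
\end{definition}

We take the points of pieces from $\kappa$, so that strategies are sets.

\subsection{From the game to a model}

\begin{lemma}\label{lem:sound}
If Builder has a winning strategy in $\mathcal G_\kappa$, then $\phi_0$ is
satisfiable. If $\kappa=\aleph_1$, then $\phi_0$ has a model with at most
$2^{\aleph_0}$ moments in which all histories are countable.
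\end{lemma}

\begin{proof}
A \emph{position} is a partial play in which Builder has followed her strategy. It is
\emph{final} if she stops there. Otherwise let $L_\pi$ be the piece she offers at the
position $\pi$. Every position extends to a final one, and final positions have good
words.

\step{The tree.}
The nodes are the pairs $(\pi,x)$ with $x\in L_\pi$. Put $(\pi,x)<(\pi',x')$ if either
$\pi=\pi'$ and $x<x'$, or $\pi'$ properly extends $\pi$ and leaves $L_\pi$ by an exit
$(y,b)$ with $x\leq y$. This is a tree $T^+$. Each position $\pi$ determines a stem of
$T^+$, whose nodes are the points of the word of $\pi$.

The histories of $T^+$ correspond bijectively to the final positions. Indeed, the stem
of a final position of limit length has nothing above it. A final position of
successor length ends in a terminal fan by (G1), and again nothing lies above.
Conversely, let $h$ be a history and $\pi$ the union of the positions occurring in it.
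If $\pi$ does not itself occur, then $h$ is its stem, and $\pi$ is final since $h$ is
maximal. If $\pi$ occurs, then $h$ ends with the last point of $L_\pi$. By maximality
every exit at that point leads to a final position. So by (G1) the fan is terminal and
the exit is unique.

Thus each history $h$ carries a good word. Write $a(h,w)$ for its label at $w$. At
$w=(\pi,x)$ these labels range over exactly $F_x$.

\step{The model.}
Let $T$ consist of the real nodes. By (G1) they are cofinal in every history of $T^+$,
so restriction is a bijection between the histories of $T^+$ and those of $T$. For
$i\in\Ag$, put $h$ and $h'$ in the same cell of $i$ at $w$ iff
$a(h,w)|_i=a(h',w)|_i$. Other agents have a single cell. Independence follows from
(F1). Histories that share a node later than $w$ have the same label at $w$, so there
is no choice between them. On each history, interpret the original atoms by a witness
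that its word is good.

The cells of $A$ at $w$ correspond to the tuples $a|_A$ with $a$ in the fan of $w$. We
say that $a$ \emph{matches} the cell corresponding to $a|_A$.

\step{Challenges can be kept up.}
Let $A\in\Coal$, let $\sigma$ be an executable plan for $A$ on $\up w$, and let $b$ be
an exit label at $w$ that matches $\sigma(w)$. We claim that $\sigma$ admits a history
that has label $b$ at $w$ and has $\keep_A$ in all later labels.

Start with the position that takes this exit. We continue the play so that all later
labels contain $\keep_A$, and the label at each real $v\geq w$ matches $\sigma(v)$. This
property passes to limits. Suppose it holds at a nonfinal position $\pi$. The real
points of $L_\pi$ that $\sigma$ reaches form an initial segment $J$ of its real points.

Suppose $J$ omits the last point. The remaining real points belong to one cone $D$ of
$T$, whose stem consists of $J$ and the real points of the word of $\pi$. If $\sigma$
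reached $D$, it would reach a moment of $D$. A common lower bound in $D$ of that moment
and a remaining point would be a remaining point reached by $\sigma$, which is absurd.
So $\sigma$ does not reach $D$, and therefore $s_x$ fails to match $\sigma(x)$ for some
$x\in J$.

In any case, some $x\in J$ is last in $L_\pi$ or has $s_x$ not matching $\sigma(x)$. Since
$x$ is reached, $s_y$ matches $\sigma(y)$ for all real $y<x$. Apply (P2) to a label
$a\in F_x$ that matches $\sigma(x)$. The exit obtained preserves our property. Builder
eventually stops, and the claim follows.

\step{Truth.}
We show by induction on subformulas $\chi$ of $\theta_0$ that $w/h\models\chi$ iff
$\chi^*$ holds at $w$ in the word of $h$. Only the case $\chi=\theta\in\Md$ needs an
argument. If the fan at $w$ is terminal, then $H_w=\{h\}$ and (G5) applies. Assume that it
is branching.

Let $\hat\theta\notin a(h,w)$. Suppose $\theta=\can{A}\psi$, and let $\sigma$ be an
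executable plan for $A$ on $\up w$. By (F1) and (F3) some label $b$ at $w$ matches
$\sigma(w)$ and contains $\ch_\theta$. By (P1) it is an exit label. The claim and (G4) give
an admitted history on which $\psi$ fails at $w$. If $\theta=[i]\psi$, take instead $b$ with
$\ch_\theta\in b$ and $b|_i=a(h,w)|_i$, and apply the claim to the unique plan for
$\emptyset$. In both cases $\theta$ fails at $w/h$.

Let $\hat\theta\in a(h,w)$. For $\theta=[i]\psi$ use (G2). For $\theta=\can{A}\psi$ define a
plan $\sigma$ on $\up w$ by means of (F2). At $w$, each $i\in A$ makes a choice containing
$\st_{i,\theta}$. At a later moment $(\pi,x)$, each $i\in A$ chooses $s_x|_i$, or some choice
containing $\go_i$ if $x$ is last in $L_\pi$. Virtual labels contain $\go_i$ too, so by (G3)
$\psi$ holds at $w$ on every admitted history.

To see that $\sigma$ is executable, let it reach a cone $D\neq\up w$. Take $(\pi,x)\in D$
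with $\pi$ of least length. Every moment of $D$ below $(\pi,x)$ is an earlier point of
$L_\pi$, and there $\sigma$ follows the spine. So $\sigma$ reaches $(\pi,x)$.

\smallskip
Since $\gamma_0$ holds somewhere, $\theta_0$ fails at some index, and $\phi_0$ is
satisfiable. If $\kappa=\aleph_1$, pieces and positions are countable, which gives the two
bounds.
\end{proof}

\subsection{From a model to the game}

A model need not contain counterstrategies, so it does not directly tell Builder how to
play. We show instead that it refutes each strategy of Pathfinder.

\begin{lemma}\label{lem:complete}
If $\phi_0$ is satisfiable, then for all sufficiently large $\kappa$ Pathfinder has no
winning strategy in $\mathcal G_\kappa$.
\end{lemma}

\begin{proof}
Take a connected model of $\phi_0$, so that $W$ is a cone above the empty stem. Every history
has a moment at or below a given moment where $\phi_0$ is satisfied, and $\theta_0$ fails
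there. Whenever $\theta=\can{B}\psi\in\Md$ holds at a moment $m$, fix an executable plan
$\sigma_{m,\theta}$ witnessing it. Call a cone $D$ at $m$ \emph{losing for} $\theta\in\Md$ if
every executable plan for $A_\theta$ on $D$ admits a history $h$ with
$m/h\not\models\psi_\theta$. Let $\kappa>2^{|W|}$ be uncountable, and let $\tau$ be a strategy
of Pathfinder.

\step{Simulations.}
A \emph{simulation} is a partial play following $\tau$, generated as described below. The real
points of its word are the moments of a stem $s$ of the model. If $s$ is a history, the
simulation is \emph{complete}. Otherwise it comes with a cone above $s$, its \emph{target}. The
empty simulation has target $W$. At a limit we take the union of a chain of simulations, with
any cone above the resulting stem as target.

A \emph{promise} is a pair $(m,\theta)$ with $\theta=\can{B}\psi$ such that the label of $m$
contains $\hat\theta$ and $\st_{i,\theta}$ for all $i\in B$. It is \emph{live} if all later
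labels contain $\go_i$ for all $i\in B$. We maintain the following, which passes to limits.
\begin{itemize}
\item[(I)] If $(m,\theta)$ is live, then $\sigma_{m,\theta}$ reaches the target, or admits $s$
if the simulation is complete.
\end{itemize}
Each label we use has, for each $i$, at most one of the atoms $\go_i$ and $\st_{i,\theta}$. So
distinct live promises have disjoint coalitions.

A \emph{challenge} is a pair $(m,\theta)$ such that the label of $m$ contains $\ch_\theta$. It is
\emph{pending} if all later labels contain $\keep_{A_\theta}$. Each label with an atom
$\ch_\theta$ will have only one such atom and no atom $\keep_B$. So at most one challenge is
pending.

\step{One round.}
Consider a simulation with stem $s$ and target $C$. Let $A=A_\theta$ if a challenge $(m,\theta)$
is pending, and $A=\emptyset$ otherwise. Only finitely many live promises have a nonempty
coalition, and the plans of the others reach everything. So by (I) we can fix $w\in C$ that is
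reached by the plans of all live promises. The real points of $L$ are the $v\in C$ with
$v\leq w$. We add a virtual point just above each nonempty initial segment of them that has no
last element.

The \emph{default cell} of $i$ at a real $v<w$ is the one in which $\up w$ lies. At $w$ it is the
cell of $i$ that includes $\sigma_{m,\theta}(w)$ if $i$ takes part in a live promise
$(m,\theta)$, and is arbitrary otherwise. So the plans of live promises prescribe default cells
throughout $L$. An \emph{option} of $i$ at a real point $v$ is one of the following:
\begin{itemize}
\item the default cell, tagged $\go_i$ (the \emph{default option});
\item the cell of $i$ including $\sigma_{v,\theta}(v)$, tagged $\st_{i,\theta}$, where
$\theta=\can{B}\psi$ holds at $v$ and $i\in B$;
\item any cell of $i$, without a tag.
\end{itemize}
At a maximal moment we allow only the default option.

A \emph{departure} at a real nonmaximal $v$ consists of an option for each $i\in\Ag$ and a cone at
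$v$ lying in all their cells. Its label consists of $\real$, the tags, and the $\hat\theta$ such
that $\theta$ holds at $v$ on the histories through the cone. If $w$ is maximal, it has a single
departure, without a cone, labelled by $\real$, $\fin$, all the $\go_i$, and the $\hat\theta$ with
$\theta$ true at $w$. A departure at a virtual point is a cone above the stem formed by $s$ and the
earlier real points of $L$. It is labelled by all the $\go_i$. The last two kinds count as using
default options.

Let $s_x$ be the label of the departure at $x$ that uses default options and whose cone contains
$w$, with all the $\keep_B$ added. For a set $\Delta$ of departures, let $P_\Delta$ be $L$ with these
spine labels and the following exits.
\begin{itemize}
\item Each departure gives an \emph{ordinary} exit. We add to its label all $\keep_B$ with
$B\neq A$, and also $\keep_A$ if the departure is in $\Delta$.
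\item Each departure at a real point whose cone is losing for $\theta$ gives a further exit. We add
to its label just $\ch_\theta$.
\end{itemize}

(F1) follows from independence of agents and (F2) from the list of options. For (F3), let
$\theta=\can{B}\psi$ fail at $v$. In each cell of $B$ at $v$ there lies a cone that is losing for
$\theta$. Otherwise we could choose that cell at $v$ and a successful executable plan on each cone at
$v$ lying in it, and this would witness $\theta$. Likewise, if $[i]\psi$ fails on a cell, a cone losing
for $[i]\psi$ lies in it. In both cases give the remaining agents untagged options. So (P1) holds.

Let $x$ be real and let $o$ be a tuple of options at $x$ for the members of $A$, such that $x=w$ or $o$
is not the default tuple. Let $N(x,o)$ consist of the departures at $x$ in which $A$ uses $o$, and the
departures before $x$ in which $A$ uses default options. Call $\Delta$ \emph{legal} if it meets every
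$N(x,o)$. In that case (P2) holds for $A$. For $B\neq A$ it holds because of the ordinary exits. So
$P_\Delta$ is a piece. The set of all departures is legal.

A simulation is extended by one round as follows. Builder offers $P_\Delta$ for some legal $\Delta$, and
we select a departure that gives the exit picked by $\tau$. Its cone is the new target. If it has no cone,
the simulation is complete. A promise that stays live has met only default options of its members, and a
new promise $(v,\theta)$ has met the cell $\sigma_{v,\theta}(v)$. So (I) is preserved.

\step{Disposing of a challenge.}
Call a simulation \emph{fresh} if no challenge is pending, except possibly one made at its last point. We
claim that \emph{every incomplete fresh simulation $\pi$ has a proper extension that is fresh, or is
complete with stem $h$ and a pending challenge $(m,\theta)$ such that $m/h\not\models\psi_\theta$.}

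Suppose $\pi$ has no fresh proper extension. Then some challenge $(m,\theta)$ is pending in $\pi$, since
otherwise any extension by one round would be fresh. It was made at the last point, so the target $D$ of
$\pi$ is losing for $\theta$. The challenge stays pending in every extension, because the first round that
ended it would produce a fresh simulation. Put $A=A_\theta$.

Let $\pi'$ be $\pi$ or an incomplete extension of it. Call a departure \emph{available} if it is selected in
some extension of $\pi'$ by one round. Then some $N(x,o)$ consists of available departures. If not, the set
$\Delta$ of unavailable departures would be legal. The answer of $\tau$ to $P_\Delta$ would keep the challenge
pending, and so would contain $\keep_A$. It would therefore be given by a departure in $\Delta$, which would be
available after all.

We use this to build a plan $\sigma$ for $A$ on $D$, along with a family of extensions of $\pi$. The family
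starts with $\pi$. Let $\pi'$ be a member with stem $s$ and target $C$. Choose $(x,o)$ as above, and let
$p=\{y\in C:y\leq x\}$ be the \emph{path} of $\pi'$. Let $\sigma$ prescribe the default cells on $p$ before $x$,
and the cells of $o$ at $x$.

A \emph{side cone} is a cone that does not contain $x$ and has stem $s\cup p'$, where $p'$ is a nonempty initial
segment of $p$. The side cones partition $C\setminus p$. Suppose a side cone lies in $\sigma(y)$ for all
$y\in p'$. Then it is the cone of a departure in $N(x,o)$, located at the last point of $p'$ if there is one and at
a virtual point otherwise. For each such side cone, put into the family one extension of $\pi'$ by one round with
that target. If $x$ is a maximal moment, put in also a complete extension through the departure at $x$. At limits,
put in the unions of chains, with all possible targets.

The paths of distinct members are disjoint, so $\sigma$ is well defined on them. Define it arbitrarily on the rest
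of $D$. By induction, $\sigma$ reaches all targets in the family and all moments on their paths.

Now follow a history $h$ through $D$ along the family. If $h$ passes through the target of a member with path $p$,
then $h\cap p$ is a nonempty initial segment of $p$. Either $h$ ends at the last point of $p$, or it enters a side
cone. If $h\in\sigma(y)$ for all $y\in h\cap p$, the family has a corresponding next member. At limits it always has
a member corresponding to $h$. Each round adds a moment, so the process ends. Hence every history admitted by
$\sigma$ is the stem of a complete extension of $\pi$.

Next, let $\sigma$ reach a cone $D'$, and follow a history $h$ through $D'$. As long as the segments $h\cap p$ stay
within the stem of $D'$, the process continues. So one of them meets $D'$, and $\sigma$ reaches a moment of $D'$. Thus
$\sigma$ is executable. As $D$ is losing for $\theta$, some admitted $h$ has $m/h\not\models\psi_\theta$. This proves
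the claim.

\step{Defeating $\tau$.}
Apply the claim repeatedly, starting from the empty simulation. The union of a strictly increasing chain of fresh
simulations of limit length has no pending challenge, so it is fresh. Since the stems grow, we arrive in fewer than
$\kappa$ rounds at a complete simulation, with stem $h$ say, in which any pending challenge $(m,\theta)$ has
$m/h\not\models\psi_\theta$.

Interpret the original atoms on its word as they are interpreted on $h$, and arbitrarily at virtual points. Then
$\chi^*$ holds at a real $v$ iff $v/h\models\chi$. So (G2) and (G5) hold everywhere and $\gamma_0$ holds somewhere. (G3)
follows from (I), (G4) has just been secured, and (G1) holds by construction. Builder stops here and wins against
$\tau$.
\end{proof}

\section{A finite version of the game}\label{sec:finite}

From now on `exponential' means at most $2^{n^{O(1)}}$, and `doubly exponential' means at most $2^{2^{n^{O(1)}}}$.

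\subsection{Profiles}

Let $\Phi$ consist of the subformulas of $\gamma$ and of $\Pa\gamma_0$, and their negations. Its size is polynomial in
$n$. A \emph{type} is a maximal propositionally consistent subset of $\Phi$ containing $\gamma$. A \emph{boundary} is a
set of formulas of $\Phi$ of the form $\alpha\Un\beta$ or $\alpha\Si\beta$. Let $Q$ be the set of boundaries. A boundary
is \emph{initial} if it has no $\Si$-formula. It is \emph{final} if it contains $\Pa\gamma_0$ and has no $\Un$-formula.

\begin{definition}
An \emph{annotation} of a nonempty word $u$ between boundaries $q$ and $q'$ gives each point a type that agrees with its
label on the new atoms in $\Phi$. We attach $q$ to an extra left end and $q'$ to an extra right end. For each
$\alpha\Un\beta\in\Phi$, and each $x$ that is a point or the left end, we require that $x$ has $\alpha\Un\beta$ iff
\begin{itemize}
\item some point $y>x$ of $u$ has $\beta$ and all points in between have $\alpha$, or
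\item all points $y>x$ of $u$ have $\alpha$, and $\alpha\Un\beta\in q'$.
\end{itemize}
We require the mirror image for $\alpha\Si\beta$. The \emph{profile} of the annotation is $(q,Z,q')$, where $Z$ is the
union of its types. The \emph{value} $\val(u)$ is the set of profiles of annotations of $u$.
\end{definition}

A \emph{letter} is any set of triples $(q,Z,q')$ with $q,q'\in Q$ and $\emptyset\neq Z\subseteq\Phi$. We think of a triple
as a transition, and of the members of $Z$ as its \emph{colours}. The product of letters is
\[
tt'=\{(q,Z\cup Z',q''):(q,Z,q')\in t\text{ and }(q',Z',q'')\in t'\text{ for some }q'\}.
\]
For $Y\subseteq\Phi$ let $\ell(Y)$ be the set of boundaries $q$ such that
\begin{itemize}
\item $\alpha\Si\beta\in q$ iff $\lnot\alpha\notin Y$ and $\alpha\Si\beta\in Y$;
\item if $\lnot\alpha\notin Y$ and $\beta\notin Y$, then $\alpha\Un\beta\in q$ iff $\alpha\Un\beta\in Y$.
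\end{itemize}
A \emph{run} on an ordinal sequence $(t_\xi)_{\xi<\delta}$ of letters consists of boundaries $q_\xi$ for $\xi\leq\delta$ and
transitions $(q_\xi,Z_\xi,q_{\xi+1})\in t_\xi$. At each limit $\lambda\leq\delta$ we require $q_\lambda\in\ell(Y)$, where
$Y$ is the set of colours used cofinally below $\lambda$.

\begin{lemma}\label{lem:runs}
We have $\val(uu')=\val(u)\val(u')$. The concatenation of an ordinal sequence of nonempty words is good iff some run on the
sequence of their values leads from an initial to a final boundary.
\end{lemma}
\begin{proof}See Annex A.2.\end{proof}

Call a set $\mathcal X$ of letters \emph{offerable} if there is a piece in which the value of the word of each exit includes
some letter of $\mathcal X$. Offerable sets are nonempty and closed under supersets, and the set of all letters is offerable.

\begin{lemma}\label{lem:offer}
Every offerable set is witnessed by a countable piece. Whether a set of letters is offerable can be decided in doubly
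exponential time.
\end{lemma}
\begin{proof}See Annex A.3.\end{proof}

\subsection{Solving the game}

The original atoms are interpreted only when a play is over, so Builder cannot be asked to supply a run as she goes. We
therefore determinize.

A \emph{deterministic automaton} has a finite set $K$ of states, an initial state, and a finite set $\Gamma$ of colours. An
\emph{edge} is a pair of a state and a letter. Each edge has a target state and a nonempty set of colours. At a limit the
automaton is in the state $\lim(Z)$, where $Z$ is the set of colours seen cofinally and $\lim:2^\Gamma\to K$ is part of the
automaton.

\begin{lemma}\label{lem:det}
In doubly exponential time one can construct a deterministic automaton with exponentially many colours, and a set of
\emph{accepting} states, with the following property. If a sequence of letters has a run from an initial to a final boundary,
then it leads to an accepting state. The converse holds for countable sequences.
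\end{lemma}
\begin{proof}See Annex A.4.\end{proof}

The \emph{letter game} is played on this automaton. If a round begins in an accepting state, Builder wins. Otherwise she offers
an offerable set, Pathfinder picks a letter from it, and the automaton reads that letter.

\begin{lemma}\label{lem:solve}
In doubly exponential time one can compute a set $\Win\subseteq K$ with the following properties. From a state in $\Win$,
Builder has a strategy that wins the letter game after countably many rounds. From any other state, for every uncountable
cardinal $\kappa$, Pathfinder has a strategy that prevents her from winning in any round below $\kappa$.
\end{lemma}
\begin{proof}See Annex A.5.\end{proof}

\begin{theorem}\label{thm:game}
The formula $\phi_0$ is satisfiable iff the initial state belongs to $\Win$, and in that case Builder has a winning strategy in
$\mathcal G_{\aleph_1}$.
\end{theorem}
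\begin{proof}
Suppose the initial state is in $\Win$. When her strategy in the letter game offers $\mathcal X$, let Builder offer a countable
piece witnessing $\mathcal X$. She treats the exit picked as a letter of $\mathcal X$ included in the value of its word. After
countably many rounds the state is accepting, and she stops. By Lemma~\ref{lem:det} there is a run on these letters from an
initial to a final boundary. It is also a run on the values, so the word is good by Lemma~\ref{lem:runs}. Thus she wins
$\mathcal G_{\aleph_1}$, and $\phi_0$ is satisfiable by Lemma~\ref{lem:sound}.

Suppose the initial state is not in $\Win$, and let $\kappa$ be uncountable. Given a piece, Pathfinder applies his strategy in the
letter game to the set of values of the words of its exits. He then picks an exit with the value chosen. The state is never
accepting, so by Lemmas~\ref{lem:runs} and~\ref{lem:det} the word is never good. He thus wins every $\mathcal G_\kappa$, and
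$\phi_0$ is unsatisfiable by Lemma~\ref{lem:complete}.
\end{proof}

\section{Complexity}\label{sec:complexity}

\subsection{Arbitrary time}

The lower bound for CTL$^*$ does not apply as it stands, since our histories need not have order type $\omega$. We use a reduction
that inspects only finite initial segments of the future.

\begin{lemma}\label{lem:lower}
Let $\mathcal C$ be a class of BT+AC models that contains all models whose histories have order type $\omega$. Satisfiability in
$\mathcal C$ is 2EXPTIME-hard, even for formulas without agents.
\end{lemma}
\begin{proof}See Annex A.6.\end{proof}

\begin{theorem}\label{thm:main}
For every $\AGT$, the satisfiability problem of strategic \STIT\ over the class of all BT+AC models is 2EXPTIME-complete. Every
satisfiable formula has a model with at most $2^{\aleph_0}$ moments in which all histories are countable.
\end{theorem}
\begin{proof}
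The upper bound follows from Theorem~\ref{thm:game} and Lemmas~\ref{lem:det} and~\ref{lem:solve}. The lower bound is
Lemma~\ref{lem:lower}. The last assertion follows from Theorem~\ref{thm:game} and Lemma~\ref{lem:sound}.
\end{proof}

\begin{remark}
Strategic ability is allowed for all coalitions, but the Chellas \STIT\ only for individuals. By \cite{HS} this restriction cannot
be dropped.
\end{remark}

\subsection{Particular flows of time}

\begin{corollary}
Satisfiability is 2EXPTIME-complete over the models whose histories are well-ordered, and over the models whose histories have order
type $\omega$. It is in 2EXPTIME over the models whose histories are dense and without endpoints. The latter satisfy the same formulas
as the models whose histories are all isomorphic to $\mathbb Q$.
\end{corollary}
\begin{proof}
For well-ordered histories, allow only pieces with a single point. The tree of Lemma~\ref{lem:sound} then has well-ordered histories.
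In Lemma~\ref{lem:complete} every target has a least moment, which we take as $w$. Offerability is decided by running through all
fans. Nothing else changes.

Next, let $\chi$ be built from $\top$ by Boolean and temporal connectives, and add $\real\imp\chi^*$ to $\gamma$. Then
Lemma~\ref{lem:sound} yields a model in which $\chi$ holds at every index, and Lemma~\ref{lem:complete} applies to all such models.
For order type $\omega$, use single-point pieces and $\chi=\Fu\top\land(\Pa\top\imp\Pv\top)$. For dense time, use arbitrary pieces and
$\chi=\Fu\top\land\Pa\top\land\lnot\Nx\top$. The model obtained has countable histories, and these are isomorphic to $\mathbb Q$ by
Cantor's theorem. The lower bounds are given by Lemma~\ref{lem:lower}.
\end{proof}

\section{Conclusion}

The atemporal logic of \cite{BHT} can be extended by until, since and strategic ability without losing decidability, and without any
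assumption on the order of time. The complexity rises from NEXPTIME to 2EXPTIME, which is already the complexity of ATL$^*$ over discrete
time. Individual models may contain undetermined games, but the game in which a model is built is determined and can be solved.

We have not given an axiomatization. Conditions (G3), (G4) and (P2) indicate what one would have to express. Nor do we know whether the
logic is decidable when all histories are required to be isomorphic to $\mathbb R$, since the proof of Lemma~\ref{lem:offer} passes to
countable pieces.

\begin{thebibliography}{BrHT06}

\bibitem[AHK02]{AHK} R.~Alur, T.~A. Henzinger and O.~Kupferman. Alternating-time temporal logic. \emph{Journal of the ACM} 49, 2002.

\bibitem[BHT08]{BHT} P.~Balbiani, A.~Herzig and N.~Troquard. Alternative axiomatics and complexity of deliberative STIT theories.
\emph{Journal of Philosophical Logic} 37, 2008. arXiv:0704.3238.

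\bibitem[BPX01]{BPX} N.~Belnap, M.~Perloff and M.~Xu. \emph{Facing the Future}. Oxford University Press, 2001.

\bibitem[BL18]{BL} J.~Boudou and E.~Lorini. Concurrent game structures for temporal STIT logic. In \emph{AAMAS}, 2018.

\bibitem[BrHT06]{BrHT} J.~Broersen, A.~Herzig and N.~Troquard. Embedding Alternating-time Temporal Logic in strategic STIT logic of agency.
\emph{Journal of Logic and Computation} 16, 2006.

\bibitem[B\"uc73]{Buchi} J.~R. B\"uchi. The monadic second order theory of $\omega_1$. In \emph{Decidable Theories II}, Lecture Notes in
Mathematics 328. Springer, 1973.

\bibitem[CCP18]{CCP} O.~Carton, T.~Colcombet and G.~Puppis. An algebraic approach to MSO-definability on countable linear orderings.
\emph{Journal of Symbolic Logic} 83, 2018.

\bibitem[CH08]{CH} J.~Cristau and F.~Horn. Graph games on ordinals. In \emph{FSTTCS}, 2008.

\bibitem[DV15]{DV} G.~De~Giacomo and M.~Y. Vardi. Synthesis for LTL and LDL on finite traces. In \emph{IJCAI}, 2015.

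\bibitem[DR10]{DR} S.~Demri and A.~Rabinovich. The complexity of linear-time temporal logic over the class of ordinals.
\emph{Logical Methods in Computer Science} 6, 2010.

\bibitem[GS82]{GS82} Y.~Gurevich and S.~Shelah. Monadic theory of order and topology in ZFC. \emph{Annals of Mathematical Logic} 23, 1982.

\bibitem[GS85]{GS85} Y.~Gurevich and S.~Shelah. The decision problem for branching time logic. \emph{Journal of Symbolic Logic} 50, 1985.

\bibitem[HS08]{HS} A.~Herzig and F.~Schwarzentruber. Properties of logics of individual and group agency. In \emph{Advances in Modal Logic} 7,
2008.

\bibitem[Hor01]{Horty} J.~F. Horty. \emph{Agency and Deontic Logic}. Oxford University Press, 2001.

\bibitem[Kha22]{Kha} D.~Khaitovich. Neighbourhood semantics and axioms for strategic fragment of classical stit logic. arXiv:2203.09225, 2022.

\bibitem[Lor13]{Lor} E.~Lorini. Temporal STIT logic and its application to normative reasoning. \emph{Journal of Applied Non-Classical Logics}
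23, 2013.

\bibitem[MS95]{MS} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata. \emph{Theoretical Computer
Science} 141, 1995.

\bibitem[Rab12]{Rab} A.~Rabinovich. Temporal logics over linear time domains are in PSPACE. \emph{Information and Computation} 210, 2012.

\bibitem[Rey10]{Rey} M.~Reynolds. The complexity of temporal logic over the reals. \emph{Annals of Pure and Applied Logic} 161, 2010.

\bibitem[Saf88]{Safra} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, 1988.

\bibitem[Sch08]{Schewe} S.~Schewe. ATL$^*$ satisfiability is 2EXPTIME-complete. In \emph{ICALP}, 2008.

\bibitem[She75]{Shelah} S.~Shelah. The monadic theory of order. \emph{Annals of Mathematics} 102, 1975.

\bibitem[SC85]{SC} A.~P. Sistla and E.~M. Clarke. The complexity of propositional linear temporal logics. \emph{Journal of the ACM} 32, 1985.

\bibitem[Zie98]{Zie} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical
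Computer Science} 200, 1998.

\end{thebibliography}

\addcontentsline{toc}{section}{Annex: Proofs}
\section*{Annex: Proofs}

\subsection*{A.1: Proof of Lemma \ref{lem:plan}}

Extend a strategy at $w$ arbitrarily to a plan on $\up w$. The admitted histories do not change, because from $w$ on they stay in the domain of the
strategy. Let the plan reach a cone $D$. If $D$ meets the domain, an admitted history passes through $D$. If it does not, all histories through $D$ are
admitted. The moments of $D$ on an admitted history are reached, so the plan is executable.

Conversely, let $\sigma$ be an executable plan on $\up w$, and let $\sigma'$ be its restriction to the moments it reaches. Suppose $\sigma'$ admits $h$.
Let $s$ be the initial segment of $h$ formed by the moments that are below $w$ or reached. If $s\neq h$, then $\sigma$ reaches the cone above $s$ through
which $h$ passes. So it reaches a moment of that cone. Taking a common lower bound, it reaches a moment of $h\setminus s$, which is absurd. Hence $s=h$,
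and $\sigma$ and $\sigma'$ admit the same histories. From $w$ on, these stay in the domain of $\sigma'$.

It remains to put each reached moment $v$ on an admitted history. By Zorn's lemma, take a maximal stem $s$ that contains $v$ and whose moments in $\up w$ are
all reached. If $s$ is not a history, $\sigma$ reaches a cone above $s$: one lying in $\sigma(u)$ if $s$ has a last moment $u$, and any one otherwise. This
cone contains a reached moment, contradicting maximality. So $s$ is a history, and it is admitted. Thus $\sigma'$ is a strategy. \qed

\subsection*{A.2: Proof of Lemma \ref{lem:runs}}

If $q$ has no $\Si$-formula and $q'$ no $\Un$-formula, the clauses for annotations are just the truth conditions. In that case $\Pa\gamma_0\in q'$ says that
$\gamma_0$ holds somewhere. So a word is good iff it has an annotation between an initial and a final boundary. The empty word is not good, and no boundary is
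both initial and final.

Given an annotation and a cut in the word, evaluating the right-hand sides of the clauses at the cut defines a boundary. The part between two cuts is an
annotation between their boundaries. Conversely, annotations of $u$ between $q,q'$ and of $u'$ between $q',q''$ join to one of $uu'$ between $q,q''$. This gives
the product formula.

The second assertion follows by induction on the length, once we have treated limits. Let types be given on a concatenation $u$ of limit length $\lambda$. Suppose
that for $0<\xi<\lambda$ they annotate the first $\xi$ blocks between $q_0$ and $q_\xi$. Let $Y$ be the set of formulas occurring cofinally. We show that the types
annotate $u$ between $q_0$ and $q$ iff $q\in\ell(Y)$.

The $\Si$-clauses at points already hold. Consider the clause for $\alpha\Si\beta$ at the right end. If $\lnot\alpha\in Y$, its right-hand side is false. Otherwise
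$\alpha$ holds on a tail, where $\alpha\Si\beta$ stays true once it is true. The right-hand side then holds iff $\alpha\Si\beta\in Y$.

Consider the clause for $\alpha\Un\beta$ at $x$. If some later point has $\lnot\alpha$ or $\beta$, the clause is decided within a proper initial part of $u$, and so it
holds. Other $x$ exist iff $\lnot\alpha,\beta\notin Y$. They all agree on $\alpha\Un\beta$, since each agrees with $q_\xi$ for large $\xi$. Their clauses say that $q$
agrees with them. \qed

\subsection*{A.3: Proof of Lemma \ref{lem:offer}}

The \emph{shuffle} of finitely many words is their concatenation along $\mathbb Q$ in which each occurs densely. It is unique up to isomorphism. We write $\omega^*$ for
the reverse of $\omega$, and use two known results.
\begin{itemize}
\item[(a)] If a monadic second-order sentence holds in a nonempty countable word over a finite alphabet, it holds in a word built from single symbols by finitely many
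concatenations, $\omega$-powers, $\omega^*$-powers and shuffles \cite{Shelah,CCP}.
\item[(b)] Satisfiability of linear temporal logic with until and since is in PSPACE over each of $\omega$, $\omega^*$ and $\mathbb Q$ \cite{SC,Rab}.
\end{itemize}

\step{Countable pieces.}
Take a piece witnessing $\mathcal X$. For each exit $(x,b)$ and each profile in the value of its word, choose an annotation. Finitely many binary relations record these
annotations, and their correctness is first-order. So are (P1) and (P2). A countable elementary substructure is therefore a piece in which the value of each exit includes its
original value.

\step{Concatenation along a linear order.}
Say that a profile $(q,Z,q')$ \emph{fulfils} $\alpha\Un\beta$ if $\beta\in Z$ and $\alpha\Un\beta\in q$. For the profile of an annotation, this means that some point has $\beta$
while all earlier points have $\alpha$.

Let $u$ be the concatenation of nonempty words $u_j$ along a nonempty linear order $J$. Then $(q,Z,q')\in\val(u)$ iff there are profiles $(q_j,Z_j,q'_j)\in\val(u_j)$ with
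$Z=\bigcup_jZ_j$ that satisfy the following condition and its mirror image.
\begin{itemize}
\item[($*$)] $\alpha\Un\beta\in q'_j$ iff either the profile of some $k>j$ fulfils $\alpha\Un\beta$ and $\lnot\alpha\notin Z_l$ for $j<l<k$, or $\lnot\alpha\notin Z_l$ for all $l>j$
and $\alpha\Un\beta\in q'$. The same holds for $q$ in place of $q'_j$, with $j$ read as a position before all of $J$.
\end{itemize}
Indeed, cutting an annotation of $u$ gives such profiles. Conversely, substituting ($*$) into the clauses for the blocks gives the clauses for $u$.

So $\val(u)$ depends only on the values of the blocks. In particular, for a value $t$ and a nonempty set $T$ of values, we obtain well-defined values $t^\omega$, $t^{\omega^*}$ and
$T^\eta$, the last for the shuffle. A profile is in $T^\eta$ iff it arises as above from a family of profiles in $\bigcup T$, indexed by $\mathbb Q$, in which members of each $t\in T$
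occur densely. For given such a family, we can assign to each index a $t\in T$ containing its profile, so that each $t$ is assigned densely.

With one atom for each profile, these conditions are expressed by temporal formulas over $J$. The formulas have exponential size, provided that $T$ does. By (b) the three operations are
then computable in exponential space.

\step{Small shuffles suffice.}
For $Z\subseteq\Phi$ let $D_Z$ be the set of triples $(q,Z',q')$ with $Z'\subseteq Z$ such that
\[
\alpha\Un\beta\in q'\text{ iff }(\lnot\alpha\notin Z\text{ and }\alpha\Un\beta\in Z),
\]
and likewise for $\alpha\Si\beta\in q$. Given $T$, choose a nonempty $T'\subseteq T$ of exponential size with $\bigcup T'=\bigcup T$, such that for each $Z$, if some member of $T$ is
disjoint from $D_Z$ then so is some member of $T'$. We show that $T'^\eta=T^\eta$. The inclusion $T^\eta\subseteq T'^\eta$ is clear from the description above.

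For the converse, take a family witnessing that a profile is in $T'^\eta$. Call an open interval \emph{homogeneous} if the union $Z$ of the $Z_j$ is the same on all its nonempty open
subintervals. Every nonempty open interval contains a homogeneous one. So there are disjoint homogeneous intervals with dense union. Within one of them, the right-hand side of ($*$) is
\begin{itemize}
\item false everywhere if $\lnot\alpha\in Z$;
\item true everywhere if $\lnot\alpha\notin Z$ and $\beta\in Z$;
\item constant if $\lnot\alpha,\beta\notin Z$.
\end{itemize}
In the last two cases it is true iff the points of the blocks have $\alpha\Un\beta$, that is, iff $\alpha\Un\beta\in Z$. The same goes for $\Si$. So all profiles in the interval belong to
$D_Z$. Hence every member of $T'$ meets $D_Z$, and so does every member of $T$.

In each of the intervals, insert at countably many irrational positions profiles from $t\cap D_Z$, densely for each $t\in T$. The three cases show that ($*$) holds at the new positions. Its
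right-hand side is unchanged at old positions and at the ends. This is because every formula in a new block occurs in old blocks arbitrarily close to it on both sides, and a block with $\beta$
and without $\lnot\alpha$ fulfils $\alpha\Un\beta$. The new family witnesses that our profile is in $T^\eta$.

\step{Searching for a piece.}
A \emph{site} is a pair $(E,s)$ that (P1) allows as $(E_x,s_x)$ at a point other than the last. There are doubly exponentially many sites. The \emph{summary} of a nonempty word of sites consists
of the value of its word of spine labels, and the set of those $A\in\Coal$ for which one of its sites $(E,s)$ has some $b\in E$ with $\keep_A\in b$ and $b|_A=s|_A$.

Pairs of a letter and a subset of $\Coal$ form a semigroup under product and union. Adjoining a unit $1$ for the empty word gives a monoid $M$ of doubly exponential size. The three operations
extend to summaries by taking unions in the second component. Shuffles of exponentially many summaries still suffice.

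Two things are required at a point $x$ of a piece witnessing $\mathcal X$: condition (P2) at $x$, and the condition on the values of the exits at $x$. Both depend only on the data at $x$ and on the
summary of the sites before $x$. For $r\in M$, call a word of sites \emph{acceptable after $r$} if these requirements hold at each of its points when the summary of the preceding sites is multiplied
on the left by $r$. Let $R$ be the set of pairs $(r,t)$ such that some nonempty countable word with summary $t$ is acceptable after $r$.

We claim that $R$ is generated from the pairs given by single sites by these rules:
\begin{enumerate}
\item from $(r,t)$ and $(rt,t')$ infer $(r,tt')$;
\item from $(r,t)$ with $rt=r$ infer $(r,t^\omega)$;
\item from $(r\,t^{\omega^*},t)$ infer $(r,t^{\omega^*})$;
\item from $(r\,T^\eta,t)$ for all $t\in T$ infer $(r,T^\eta)$.
\end{enumerate}
The rules are sound. For the last two, note that in an $\omega^*$-power or a shuffle, the part before any block is isomorphic to the whole.

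Conversely, having summary $t$ and being acceptable after $r$ is a monadic second-order property. By (a) it suffices to consider words built by the four operations, and we use induction on their
construction, for all $r$ at once. Concatenations, $\omega^*$-powers and shuffles are handled by rules 1, 3 and 4. Let $v^\omega$ be acceptable after $r$, where $v$ has summary $t$. By induction all
pairs $(rt^j,t)$ are generated. Let $e$ be an idempotent power of $t$. Rule~1 gives $(r,e)$ and $(re,e)$. Rule~2 gives $(re,e^\omega)$, and rule~1 gives $(r,t^\omega)$.

Rule~4 is needed only for $T$ of exponential size. So $R$ can be computed by saturation in doubly exponential time. Finally, $\mathcal X$ is offerable iff some nonvirtual fan meets the requirements for
a last point after a summary $t$ such that $t=1$ or $(1,t)\in R$. \qed

\subsection*{A.4: Proof of Lemma \ref{lem:det}}

We first consider countable sequences of letters. A \emph{$Y$-run} is a run on an interval of the sequence that uses only colours in $Y$. The \emph{limit set} of a run defined up to a limit $\lambda$,
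but not at $\lambda$, is the set of colours it uses cofinally.

\step{Tokens.}
A \emph{token} $x$ has a nonempty colour set $Z_x\subseteq\Phi$, a time of birth, and a set of boundaries given at birth. Its \emph{content} $x(\xi)$ at a later time $\xi$ is the set of boundaries reached
at $\xi$ from that set by $Z_x$-runs. Tokens are ordered by age, with ties broken in a fixed way.

The \emph{root} has colour set $\Phi$, is born at time $0$ with the initial boundaries, and is never deleted. It owns a \emph{$Y$-list} for each nonempty $Y\subseteq\Phi$. Every other token $x$ belongs to a
$Z_x$-list, and owns a $Y$-list for each nonempty $Y\subsetneq Z_x$. Lists are initially empty. Contents increase weakly from the bottom of a list to its top, and are included in the content of the owner.
Each token in a $Y$-list \emph{waits} for a colour of $Y$, initially the first in a fixed cyclic order.

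On reading a letter we update all contents, and treat each existing $Y$-list as follows.
\begin{enumerate}
\item Just below each token $x$, insert a new token $x^-$. Its content is the updated content of the token formerly just below $x$, if there is one, together with the boundaries reached from the previous content
of $x$ by a transition whose colours lie in $Y$ and include the colour for which $x$ waits. On top of the list, put a new token with the updated content of the owner.
\item Delete each token whose content is empty or equal to that of an older token of the list.
\item A remaining old token $x$ \emph{flashes} if its content equals that of $x^-$. For each such $x$, delete all tokens between $x$ and the nearest older token below it, or all tokens below $x$ if there is no older
one. Then $x$ waits for the next colour of $Y$.
\end{enumerate}
The deletions in step 3 are simultaneous. Deleting a token deletes its lists, recursively.

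At a limit $\lambda$ we keep the \emph{stable} tokens, those born and not deleted before $\lambda$. A stable token is \emph{successful} if it flashes cofinally below $\lambda$. A successful token now waits for the first
colour. The others keep the colour for which they were eventually waiting.

By step 2 each list has at most $|Q|$ tokens. Lists are nested to depth at most $|\Phi|$. So there are at most $k=2(2^{|\Phi|}|Q|)^{|\Phi|}$ tokens, which is exponential.

We need the following property of a step in a list whose owner survives.
\begin{itemize}
\item[(D)] If a token $y$ with nonempty content is deleted, its content is included in that of an older surviving token of the list. If $y$ lies below an old token $x$ that survives and does not flash, this older token
can be found below $x$.
\end{itemize}
In step 2, $y$ is replaced by an older token with the same content. If $y$ is below $x$, this content is included in that of $x^-$, hence properly included in that of $x$, and so the replacement is below $x$. In step 3, $y$ is
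replaced by the older flashing token above it. That token is not $x$, and it cannot be above $x$, since it would then delete $x$. If the replacement is deleted in turn, we repeat the argument. This proves (D).

\step{Runs yield successful tokens.}
Let $\rho$ be a $Y$-run on a tail of $\lambda$ with limit set $Y$. Suppose that at some time it is in the content of a token of a $Y$-list with stable owner. It stays in that token as long as the token exists. By (D), the oldest
token of the list containing $\rho$ can change only to an older one, which happens finitely often. So some stable token contains a tail of $\rho$. We claim that the lowest such token $x$ is successful.

Otherwise $x$ eventually stops flashing and waits for a fixed colour. When $\rho$ next uses that colour, it enters $x^-$. Apply the same argument to the oldest token below $x$ containing $\rho$, using the second part of (D). We get
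a stable token below $x$ that contains a tail of $\rho$, a contradiction.

\step{Successful tokens yield runs.}
Let $x$ be successful in a $Y$-list. We claim that some $Y$-run with limit set $Y$ starts in the content of $x$ at a time below $\lambda$.

Consider only times after which no older token of the list is deleted before $\lambda$. Let $u$ be the nearest older token below $x$, with $u(\xi)=\emptyset$ if there is none. Put $G(\xi)=x(\xi)\setminus u(\xi)$. This set is nonempty
just after a flash. For $\xi<\xi'$, every element of $G(\xi')$ is reached by a $Y$-run from $x(\xi)$, and any such run starts in $G(\xi)$.

Let $\xi<\xi'$ be the times just after two consecutive flashes, and let $c$ be the colour awaited in between. At $\xi$ there is no token between $u$ and $x$. By induction on time, each boundary in a token inserted between them up to $\xi'$
either belongs to the content of $u$ or is reached from $x(\xi)$ by a $Y$-run using $c$. At $\xi'$ the tokens $x$ and $x^-$ have equal contents. So each element of $G(\xi')$ is reached from $G(\xi)$ by a $Y$-run using $c$.

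As $\lambda$ is countable, we can choose flash times $\xi_0<\xi_1<\cdots$ cofinal in $\lambda$, with at least $|Y|$ flashes between neighbours. Each element of $G(\xi_{j+1})$ is then reached from $G(\xi_j)$ by a $Y$-run using all colours of
$Y$. K\"onig's lemma gives the required run.

\step{Contents at a limit.}
Let $x$ be stable. By the two claims, $Y$ is the limit set of a $Z_x$-run from the birth set of $x$ iff
\begin{itemize}
\item $x$ owns a $Y$-list containing a successful token, or
\item $x$ belongs to a $Y$-list with a successful token at or below $x$.
\end{itemize}
For the first case, note that a run with limit set $Y$ is eventually a $Y$-run, and then enters the list through the new top token. So $x(\lambda)$ is the union of the sets $\ell(Y)$ for these $Y$.

\step{The automaton.}
Name the tokens by numbers up to $2k$, giving surviving new tokens names that were unused just before the step. A state records the names in use, their colour sets, contents, awaited colours and owners, and the orders of position and age. It is
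accepting if the content of the root contains a final boundary.

The colours of an edge are the true statements of the following forms, about names $j,j'$ after the step: $j$ is unused; $j$ has flashed; $j$ has colour set $Z$; $j$ waits for $c$; $j$ owns $j'$; $j$ is below $j'$; $j$ is older than $j'$. There are
exponentially many colours and doubly exponentially many states. At a limit, $j$ names a stable token iff `$j$ is unused' is not cofinal. So the cofinal colours determine the stable tokens, their arrangement and their success, and thereby their
contents. This defines $\lim$. On sets of colours that describe no such arrangement we define it arbitrarily. The automaton is correct on countable sequences.

Finally, suppose an uncountable sequence of length $\delta$ has a run from an initial to a final boundary. Label $(\delta+1,<)$ with the letters, this run, and the computation of the automaton. Take a countable elementary substructure. It is a well-order
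with the same endpoints, and it preserves successors, limits and the sets of cofinal colours. So it is a countable sequence that has a run from an initial to a final boundary and leads to the same state. That state is therefore accepting. \qed

\subsection*{A.5: Proof of Lemma \ref{lem:solve}}

For $Z\subseteq\Gamma$ and a set $E$ of edges, consider the variant of the letter game that ends as soon as an edge with a colour outside $Z$ is taken. Builder wins if that edge is in $E$, or if a round begins in an accepting state. By recursion on $Z$ we
compute a set $\Win(Z,E)$ that has the two properties of the lemma for this variant. Those properties imply that $\Win(Z,E)$ is monotone in $E$. At the end we put $\Win=\Win(\Gamma,\emptyset)$.

If $Z=\emptyset$, there is only one round. A state $q$ is in $\Win(\emptyset,E)$ iff it is accepting or $\{t:(q,t)\in E\}$ is offerable.

Let $Z=\{c_1,\dots,c_k\}$. Divide a play into \emph{laps} of $k$ stages, where stage $j$ lasts up to and including the next edge with colour $c_j$. For $U\subseteq K$ put $U_k=U$ and
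\[
U_{j-1}=\Win(Z\setminus\{c_j\},E_j).
\]
Here $E_j$ consists of the edges of $E$ with a colour outside $Z$, and the edges with all colours in $Z$ and target in $U_j$. Let $f(U)=U_0$. By the induction hypothesis, from $f(U)$ Builder can force, in countably many rounds, that she wins or completes a lap
in $U$. From outside $f(U)$, Pathfinder can prevent both. Note also that at a limit of laps the state is $\lim(Z)$.

The map $f$ is monotone. Let $\mu\subseteq\nu$ be its least and greatest fixed points. From $\mu$, Builder wins within finitely many laps, by descending through the sets $f^j(\emptyset)$. From outside $\nu$, Pathfinder prevents her from winning. Indeed, from
outside $f^j(K)$ he lets a lap end only outside $f^{j-1}(K)$, and from outside $f(K)$ he lets no lap end. There are now two cases.
\begin{itemize}
\item If $\lim(Z)\in\mu$, put $\Win(Z,E)=\nu$. From $\nu$, Builder wins or completes $\omega$ laps in $\nu$, and then she is in $\mu$.
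\item If $\lim(Z)\notin\mu$, put $\Win(Z,E)=\mu$. From outside $\mu$, Pathfinder prevents her from winning and makes every lap start outside $\mu$. This remains true at all limits of laps.
\end{itemize}

A call makes at most $2(|K|+1)|\Gamma|$ recursive calls, and the depth is $|\Gamma|$. Since $K$ is doubly exponential and $\Gamma$ is exponential, the total number of calls is doubly exponential. By Lemma~\ref{lem:offer}, so is the running time. \qed

\subsection*{A.6: Proof of Lemma \ref{lem:lower}}

Let $\psi$ be a formula of linear temporal logic on finite traces, with next and non-strict until, over variables $v_1,\dots,v_k$. Each variable belongs either to the controller or to the environment, and in every round the variables are set in the order listed. The
controller wins if some nonempty finite initial sequence of rounds satisfies $\psi$. Deciding whether the controller has a winning strategy is 2EXPTIME-hard \cite{DV}. The game is open, hence determined, so the same holds for the environment.

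We spread each round over $k$ moments. We use atoms $r_1,\dots,r_k$ for the phase, $b$ for the last bit played, and $l$ for `the play is still going on'. Let $\chi$ be the conjunction of
\[
b\imp\Box b,\qquad l\imp\Box l,\qquad\lnot l\imp\Gl\lnot l,\qquad l\imp\Diamond\Nx l\land\Diamond\Nx\lnot l,
\]
of $r_j\imp\Nx r_{j+1}\land\bigwedge_{j'\neq j}\lnot r_{j'}$ for all $j$, with indices modulo $k$, and of
\[
l\land r_j\imp\Diamond\Nx(l\land b)\land\Diamond\Nx(l\land\lnot b)
\]
for the controller's variables $v_j$. The formula $\rho=r_1\land\Nx^k l$ marks the beginnings of completed rounds. Translate $\psi$ into $\psi'$ by commuting with Boolean connectives and putting $v_j'=\Nx^jb$ and
\begin{align*}
(\mathrm{next}\ \alpha)'&=\Nx^k(\rho\land\alpha'),\\
(\alpha\ \mathrm{until}\ \beta)'&=\Pv(\rho\imp\alpha')\Un\Pv(\rho\land\beta').
\end{align*}
The following formula has polynomial length:
\[
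\Lambda=l\land\Box r_1\land\Box(\chi\land\Gl\chi)\land\Box(\rho\land\Fu\lnot l\imp\lnot\psi').
\]

Suppose the environment has a winning strategy. Take the tree of finite bit sequences consistent with it, make $l$ true on this tree, and attach to each node a chain of type $\omega$ on which $l$ is false. Interpret $b$ and the $r_j$ as intended, and give every agent a
single cell. All histories have order type $\omega$, and $\Lambda$ holds at the root.

Conversely, let $\Lambda$ hold at a moment $m_0$ of any model. The environment maintains a chain $m_0<m_1<\cdots$ of immediate successors satisfying $l$. For one of its own variables, it moves to any such successor and plays the value of $b$ there. For a variable of the
controller, it moves to such a successor at which $b$ has the value just played. After $t\geq1$ rounds, take a history $h$ with $m_{tk}/h\models\Nx\lnot l$. From $m_0$ on, $\rho$ holds on $h$ exactly at $m_0,m_k,\dots,m_{(t-1)k}$. So $m_0/h\models\psi'$ iff the $t$ rounds
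satisfy $\psi$. By the last conjunct of $\Lambda$ they do not. Hence the environment wins. \qed

\end{document}
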